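\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\def\O{\Omega}
\def\p{\partial}
\def\l{\lambda}
\def\d{\delta}

\begin{document}

\title{Regularity of the extremal solution for $p$-Laplace problems with advection in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extremal solution $u^*$ of the Dirichlet problem for $-\Delta_p u+|\nabla u|^{p-2}c(x)\cdot\nabla u=\lambda f(u)$ in an arbitrary smooth bounded domain of $\R^n$. The function $f$ is positive, nondecreasing and grows faster than $t^{p-1}$. We prove that $u^*$ is regular when $p\geq 2$ and $n<p+\frac{4p}{p-1}$, which is the optimal range, and that $u^*$ has finite energy for all $p>1$ in every dimension. For $p\neq2$ and general $f$, these conclusions were known only for convex domains and $c\equiv0$. When $1<p<2$ we obtain regularity for $n\leq 5p$, a range which is not expected to be optimal.
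\end{abstract}

\maketitle

\section{Introduction}
Let $\O\subset\R^n$ ($n\geq2$) be a smooth bounded domain and let $c\in C^\infty(\overline\O,\R^n)$. For $p>1$ and $\l>0$, we are interested in the quasilinear problem
\begin{equation}\tag{$P_\l$}
\left\{\begin{aligned}
-\Delta_p u+|\nabla u|^{p-2}c(x)\cdot\nabla u&=\l f(u)&&\textup{in }\O,\\
u&>0&&\textup{in }\O,\\
u&=0&&\textup{on }\p\O,
\end{aligned}\right.
\end{equation}
where $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. Our only assumption on the nonlinearity is
$$\mbox{$f$ is $C^1$, positive and nondecreasing in $[0,\infty)$, and }\ \lim_{t\to\infty}\frac{f(t)}{t^{p-1}}=\infty.\leqno{(H)}$$

\begin{definition}
A positive function $u\in W^{1,p}_0(\O)$ is an energy solution of $(P_\l)$ if $f(u)\in L^1(\O)$ and the equation holds in the sense of distributions. It is a regular solution if moreover $u\in C^1(\overline\O)$.
\end{definition}

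The following fact is classical for $c\equiv0$ (see \cite{cs}).

\begin{proposition}\label{general}
There is $\l^*\in(0,\infty)$ with the following properties.
\begin{itemize}
\item If $0<\l<\l^*$, then $(P_\l)$ has a smallest regular solution $u_\l$, and $u_\l$ is nondecreasing in $\l$.
\item If $\l>\l^*$, then $(P_\l)$ has no regular solution.
\end{itemize}
\end{proposition}

The pointwise limit $u^*=\lim_{\l\to\l^*}u_\l$ is called the extremal solution. For $p=2$, $c\equiv0$ and convex $f$, Brezis \cite{b} asked whether $u^*$ is always bounded when $n\leq9$, and Brezis \& V\'azquez \cite{bv} asked whether it always has finite energy. After partial answers such as those of Nedev \cite{n} and Cabr\'e \& Capella \cite{cc}, both questions were settled by Cabr\'e, Figalli, Ros-Oton \& Serra \cite{cfrs}; see \cite{c1} for quantitative proofs. Advection terms were treated, still for $p=2$, by Cowan \& Ghoussoub \cite{cg} and by Luo, Ye \& Zhou \cite{lyz} for nonlinearities which blow up at a finite value, and by Erneta \cite{e1,e2} in the setting of \cite{cfrs}.

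\smallskip
For the $p$-Laplacian without advection, the expected critical dimension is
\begin{align}\label{np}
n_p:=p+\frac{4p}{p-1}.
\end{align}
It was found for $f(u)=e^u$ by Garc\'ia Azorero, Peral \& Puel \cite{gpp}. Power-like nonlinearities were studied in \cite{cs}, and the ball with general $f$ in \cite{ccs}. In an arbitrary domain, Sanch\'on \cite{s2} showed for $p\geq2$, under a convexity condition on $f$, that $u^*$ is bounded if $n<p+\frac p{p-1}$ and has finite energy if $n<p+\frac{p^2}{p-1}$. Larger ranges are obtained in \cite{s1} under further conditions on $f$, for example when $p<2$ and $f$ is convex. In convex domains, Castorina \& Sanch\'on \cite{cas} reached $n\leq p+2$.

\smallskip
The closest result to ours is due to Cabr\'e, Miraglio \& Sanch\'on \cite{cms}. They proved an interior H\"older estimate for stable solutions if $p\geq2$ and $n<n_p$, or if $p<2$ and $n<5p$. They deduced that $u^*$ is bounded in these dimensions when $\O$ is \emph{strictly convex}. In that approach, the behavior near $\p\O$ is controlled by moving planes, so the convexity of $\O$ is essential.

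\medskip
This leaves the question of Brezis for the $p$-Laplacian: is $u^*$ bounded for $n<n_p$, whatever the smooth domain and the nonlinearity? To our knowledge it has remained open for every $p\neq2$. We answer it for all $p>2$, with or without advection.

\begin{theorem}\label{main}
Let $f$ satisfy $(H)$. Assume that
\begin{align}\label{range}
p\geq2\ \mbox{ and }\ n<n_p,\qquad\mbox{or}\qquad 1<p<2\ \mbox{ and }\ n\leq5p.
\end{align}
Then for any smooth bounded domain $\O$ and any smooth vector field $c$, the extremal solution $u^*$ is a regular solution of $(P_{\l^*})$.
\end{theorem}

For $p=3$, for example, the range for general domains goes from $n\leq4$ in \cite{s2} to $n\leq8$. In the remaining dimensions we have a gradient estimate up to the boundary.

\begin{theorem}\label{morrey}
Let $f$ satisfy $(H)$, $p\geq2$ and $n\geq n_p$. For any
$$0<s<s^*:=2+2\sqrt{\frac{n-1}{p-1}},$$
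there is $C>0$ such that
$$\int_{\O\cap B_r(x)}|\nabla u^*|^p\leq Cr^s,\qquad\forall\;x\in\overline\O,\ r>0.$$
\end{theorem}

\begin{remark}
For $p\geq2$, neither $n_p$ nor $s^*$ can be increased. Take $\O=B_1$ and $c\equiv0$. If $n\geq n_p$ and $f(u)=e^u$, then $u^*=-p\ln|x|$ (see \cite{gpp}); note that $s^*=n-p$ when $n=n_p$. If $n>n_p$ and $f(u)=(1+u)^m$ with $\frac{p^2}{m-p+1}=n-p-s^*$, then $u^*=|x|^{-\frac p{m-p+1}}-1$ (see \cite{cs}), whose energy in $B_r$ is a multiple of $r^{s^*}$.
\end{remark}

\begin{remark}
For $1<p<2$ we do not reach $n_p$. There the optimal dimension is open even for interior estimates, see \cite[Section 3.5]{c2}. Compared with \cite{cms}, we remove the convexity of $\O$ and add the endpoint $n=5p$.
\end{remark}

What about the question of Brezis \& V\'azquez? Here no restriction on $p$ or $n$ is needed.

\begin{theorem}\label{energy}
Let $f$ satisfy $(H)$, $p>1$ and $n\geq2$. For any smooth bounded domain $\O$ and any smooth vector field $c$, $u^*$ is an energy solution of $(P_{\l^*})$. Moreover $u^*\in W^{1,q}_0(\O)$ for some $q>\frac{np}{n-1}$.
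\end{theorem}

We start from two ideas used in \cite{lyz}. First, although the linearized operator is not self-adjoint, its positive eigenfunction produces a Hardy type inequality, which replaces the variational form of stability (this goes back to \cite{cg}). Second, when stability is tested with a weighted radial derivative, as in \cite{cc}, the nonlinearity disappears and the advection leaves only terms of lower order. In \cite{lyz} the second step is performed for radial solutions with $p=2$. We perform it at every point of $\overline\O$, following the nonradial computations of \cite{cfrs,cms}, for a nondegenerate approximation of $(P_\l)$.

\smallskip
This controls only the radial part of $\nabla u$, and the main difficulty is to recover the whole gradient at boundary points. For $p=2$, the arguments of \cite{cfrs,c1,e2} for this step use the convexity of $f$. We apply instead the Pohozaev identity to a singular vector field with zero divergence, given in \eqref{Y}. The primitive of the nonlinearity then drops out, and the boundary integral has the right sign. This is the main new ingredient, and it works for every $p>1$.

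\medskip
Section 2 contains the proof of Proposition \ref{general}, the approximation and the Hardy type inequality. Theorem \ref{energy} is proved in section 3, and Theorems \ref{main} and \ref{morrey} in section 4. We write $\|\cdot\|_q$ for the norm of $L^q(\O)$. The constants $C$ may depend on $p$, $\O$, $c$, $f$ and $s$, but never on $\l$, on the approximation, or on the ball under consideration.

\section{Preliminaries}
For $\e\in[0,1]$, set
$$A_\e(y)=(\e^2+|y|^2)^{\frac{p-2}2}y,\qquad \cP_\e u=-\dv A_\e(\nabla u)+c\cdot A_\e(\nabla u).$$
The equation in $(P_\l)$ reads $\cP_0u=\l f(u)$.

\begin{lemma}\label{solve}
Let $h\in C^1(\overline\O)$ be positive on $\overline\O$. The problem $\cP_\e v=h$ in $\O$, $v=0$ on $\p\O$, has a unique weak solution $K_\e h\in C^1(\overline\O)$. This solution is positive in $\O$ and nondecreasing with respect to $h$. It is bounded in some $C^{1,\beta}(\overline\O)$ in terms of $\|h\|_\infty$, uniformly in $\e$, and $K_\e h\to K_0h$ in $C^1(\overline\O)$ as $\e\to0$.
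\end{lemma}
\noindent{\bf Proof.} We begin with a strict comparison principle. Let $v_1,v_2\in C^1(\overline\O)$ satisfy $\cP_\e v_i=h_i\in C(\overline\O)$, with $h_1<h_2$ on $\overline\O$ and $v_1\leq v_2$ on $\p\O$. Suppose that $M=\max(v_1-v_2)>0$, and let $\phi=(v_1-v_2-M+\tau)_+$ with $0<\tau<M$. As $\tau\to0$, $\nabla v_1-\nabla v_2$ tends to zero uniformly on the support of $\phi$. Writing $Z=A_\e(\nabla v_1)-A_\e(\nabla v_2)$, we get for small $\tau$
$$0\leq\int_\O Z\cdot\nabla\phi=\int_\O(h_1-h_2-c\cdot Z)\phi<0,$$
which is absurd. Hence $v_1\leq v_2$.

Let $k=1+\|c\|_\infty$ and let $b=b(x_1)$ solve $A_\e(\nabla b)=-\Lambda e^{kx_1}e_1$, with $\min_{\overline\O}b=0$. Then $\cP_\e b\geq\Lambda e^{kx_1}>\|h\|_\infty$ for $\Lambda$ large, and $b$ is bounded uniformly in $\e$. So any $C^1$ solution lies between $0$ and $b$, and the uniform $C^{1,\beta}$ bound follows from the global estimate of Lieberman \cite[Theorem 1]{l} for bounded solutions. The same bounds hold with $(c,h)$ replaced by $(\sigma c,\sigma h)$, $0<\sigma\leq1$. For $\e>0$, the Leray-Schauder theorem and the Schauder theory give therefore a classical solution (see \cite[Chapter 11]{gt}). Letting $\e\to0$ along a subsequence, we get a solution for $\e=0$.

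When $\e>0$, $C^1$ solutions are classical, and the usual maximum principles give uniqueness, monotonicity and positivity. When $\e=0$, we use $\cP_0(\tau v)=\tau^{p-1}\cP_0v$. Strict comparison with $\tau\to1^+$ gives monotonicity and uniqueness, hence the convergence of the whole family. Comparison with a small multiple of the positive solution of $-\Delta_p\psi=1$, $\psi|_{\p\O}=0$, gives positivity.\hfill$\Box$

\medskip
Let $g\in C^1([0,\infty))$ be positive and nondecreasing, and consider
\begin{align}\label{eq}
\cP_\e u=g(u),\quad u>0\ \mbox{ in }\O;\qquad u=0\ \mbox{ on }\p\O.
\end{align}
We call $V\in C^1(\overline\O)$ a barrier if $V\geq0$ and $K_\e(g(V))\leq V$. The iterates $v_0=0$, $v_{k+1}=K_\e(g(v_k))$ increase and stay below every barrier. So if a barrier exists, they converge in $C^1(\overline\O)$ to a solution of \eqref{eq} which lies below every barrier. We call it the minimal solution.

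\smallskip
Let $u\in C^1(\overline\O)$ solve \eqref{eq}. We use throughout the notation
$$\rho=|\nabla u|,\quad w=(\e^2+\rho^2)^{1/2},\quad A=A_\e(\nabla u),\quad W=A\cdot\nabla u=w^{p-2}\rho^2.$$
Clearly $|A|\leq w^{p-1}$ and $W\leq w^p\leq2W+C\e^p$. Take $\zeta\in C_c^\infty(\O)$ with $0\leq\zeta\leq1$, and test \eqref{eq} with $\zeta^p(1+u)^{1-p}$. This gives
$$\int_\O\frac{g(u)\zeta^p}{(1+u)^{p-1}}+(p-1)\int_\O\frac{W\zeta^p}{(1+u)^p}\leq C_\zeta\int_\O\Big(\frac{w\zeta}{1+u}\Big)^{p-1},$$
so by Young's inequality,
\begin{align}\label{picone}
\int_\O\frac{g(u)\zeta^p}{(1+u)^{p-1}}\leq C_\zeta.
\end{align}

\noindent{\bf Proof of Proposition \ref{general}.} Take $\e=0$ and $g=\l f$. By homogeneity, $V\equiv1$ is a barrier for small $\l$. A regular solution of $(P_{\l'})$ is a barrier for all $\l\leq\l'$. As $f(t)(1+t)^{1-p}$ has a positive infimum, \eqref{picone} bounds the values of $\l$ for which a regular solution exists. Their supremum is the required $\l^*$.\hfill$\Box$

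\medskip
Next we approximate $u^*$ by smooth functions which satisfy a Hardy type inequality. For $\e>0$, set $\nu=\nabla u/\rho$ where $\rho>0$, and $\nu=0$ elsewhere. Define
$$a=DA_\e(\nabla u)=w^{p-2}\big[I+(\theta-1)\nu\otimes\nu\big],\qquad\theta=p-1-(p-2)\frac{\e^2}{w^2}.$$
Since $\theta$ lies between $1$ and $p-1$, the form $|y|_a^2=ay\cdot y$ is comparable to $w^{p-2}|y|^2$.

\begin{proposition}\label{approx}
There exist $\e_k\in(0,1]$, $\l_k\in[\l^*/2,\l^*)$, smooth positive nondecreasing functions $g_k$, and solutions $u^k\in C^\infty(\overline\O)$ of \eqref{eq} with $(\e,g)=(\e_k,g_k)$, such that $\e_k\to0$, $\l_k\to\l^*$, $u^k\to u^*$ pointwise and
\begin{align}\label{sandwich}
\l_kf(u^k)\leq g_k(u^k)\leq\l^*f(u^k).
\end{align}
Moreover, each $u=u^k$ satisfies, with $g=g_k$,
\begin{align}\label{hardy}
\int_\O g'(u)\xi^2\leq\int_\O\Big|\nabla\xi+\frac\xi2c\Big|_a^2,\qquad\forall\;\xi\in H_0^1(\O).
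\end{align}
\end{proposition}
\noindent{\bf Proof.} Fix $\l^*/2\leq\l<\l'<\l^*$. Mollifying $\frac{\l+\l'}2f$, we find a smooth positive nondecreasing $g$ with $\l f\leq g<\l'f$ on $[0,1+\|u_{\l'}\|_\infty]$. The functions $V_\e=K_\e(\l'f(u_{\l'}))$ tend uniformly to $u_{\l'}$. For small $\e$ we have then $g(V_\e)\leq\l'f(u_{\l'})$, so $V_\e$ is a barrier. Let $u\leq V_\e$ be the minimal solution of \eqref{eq}, which is smooth by the Schauder theory.

As $\e\to0$, these solutions are relatively compact in $C^1(\overline\O)$. Any limit is a barrier for $(P_\l)$, so it lies between $u_\l$ and $u_{\l'}$. Taking $\l=\l_k\to\l^*$ and then $\e_k$ small enough, we obtain all the assertions except \eqref{hardy}.

Let $L_0=-\dv(a\nabla\,\cdot)+c\cdot a\nabla$ and $L=L_0-g'(u)$. Denote by $\mu$ the principal Dirichlet eigenvalue of $L$ and by $\varphi>0$ an eigenfunction. Suppose that $\mu<0$. Let $L_0\chi=1$ in $\O$, $\chi=0$ on $\p\O$, and put $\psi=\varphi-\sigma\chi$. For small $\sigma>0$, $\psi$ is positive somewhere and
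$$L\psi=\mu\varphi-\sigma\big(1-g'(u)\chi\big)<0\quad\mbox{on }\overline\O.$$
For small $\tau>0$, the function $V=u-\tau\psi$ is nonnegative by Hopf's lemma, and $\cP_\e V-g(V)=-\tau L\psi+O(\tau^2)>0$. So $V$ is a barrier, which contradicts the minimality of $u$.

Hence $L\varphi\geq0$. Multiply by $\xi^2/\varphi$ with $\xi\in C_c^\infty(\O)$, and write $y=\xi\nabla\varphi/\varphi$. Then
$$\int_\O g'(u)\xi^2\leq\int_\O\Big[2ay\cdot\Big(\nabla\xi+\frac\xi2c\Big)-|y|_a^2\Big]\leq\int_\O\Big|\nabla\xi+\frac\xi2c\Big|_a^2.$$
We conclude by density.\hfill$\Box$

\medskip
The inequality \eqref{hardy} is the counterpart of the one in \cite{cg,lyz}. We keep the complete square, as in \cite{e1}, because the coefficient of $|\nabla\xi|_a^2$ must be exactly one below.

\smallskip
From now on, $u$ is one of the functions $u^k$, and $u_i$ denotes $\p_iu$. We record two identities. Let
$$\cB(\phi,\psi)=\int_\O\big[a\nabla\phi\cdot\nabla\psi-g'(u)\phi\psi\big].$$
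Differentiating \eqref{eq}, we have for any $\psi\in W^{1,1}_0(\O)$,
\begin{align}\label{lin}
\cB(u_i,\psi)=-\int_\O\psi\,\p_i(c\cdot A),\qquad|\p_i(c\cdot A)|\leq Cw^{p-2}\big(\rho+|D^2u|\big).
\end{align}
Fix a smooth vector field $N$ on $\overline\O$ which equals the inner unit normal on $\p\O$, so that $\nabla u=\rho N$ there. Let $G(t)=\int_0^tg$ and $\Phi=(w^p-\e^p)/p$. Multiplying \eqref{eq} by $Y\cdot\nabla u$ with $Y\in C^1(\overline\O,\R^n)$, we get the Pohozaev identity
\begin{align}\label{poho}
\begin{split}
&\int_{\p\O}(W-\Phi)\,Y\cdot N+\int_\O W\,\nu\cdot DY\nu\\
&\qquad=\int_\O\big[\Phi-G(u)\big]\dv Y-\int_\O(c\cdot A)(Y\cdot\nabla u).
\end{split}
\end{align}
As functions of $\rho$, both $W$ and $\Phi$ vanish at $0$, and their derivatives are $(1+\theta)w^{p-2}\rho$ and $w^{p-2}\rho$ respectively. Therefore
\begin{align}\label{W}
W-\Phi\geq W/C,\qquad\nabla W=(1+\theta)D^2u\,A.
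\end{align}

\section{Energy of $u^*$ for general $c$ and $\O$}
We write $\O_r=\O\cap B_r$, all the balls in a statement having the same center, and
$$\cH=w^{p-2}\rho\,|D^2u|.$$
The radius $R_0\in(0,1]$ is small and depends only on $\O$ and $p$.

\begin{lemma}\label{trace}
Let $r\leq R_0$, and let $\eta\in C_c^\infty(B_{2r})$ satisfy $0\leq\eta\leq1$, $\eta=1$ in $B_r$ and $|\nabla\eta|\leq2/r$. If $B_{2r}$ meets $\p\O$, then
$$\int_{\O_{2r}}G(u)+r\int_{\p\O}W\eta\leq C\int_{\O_{4r}}w^p.$$
\end{lemma}
\noindent{\bf Proof.} Since $g$ is nondecreasing, $G(u)\leq ug(u)$. Testing \eqref{eq} with $u$ times a cut-off function,
$$\int_{\O_{2r}}ug(u)\leq C\int_{\O_{4r}}\Big(w^p+\frac ur\,w^{p-1}\Big).$$
Extended by zero, $u$ vanishes on a fixed proportion of $B_{4r}$. So the Poincar\'e inequality gives the bound for $G(u)$. The other bound follows from \eqref{poho} with $Y=\eta N$, together with \eqref{W}.\hfill$\Box$

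\medskip
The next lemma is a boundary version of the inequality of Sternberg \& Zumbrun \cite{sz}. The test function $|\nabla u|-N\cdot\nabla u$ comes from \cite{cfrs}.

\begin{lemma}\label{hessian}
For any ball of radius $r\leq R_0$,
\begin{align}\label{rh}
\int_{\O_r}\cH+\Big(\int_{\O_r}w^{\frac{np}{n-1}}\Big)^{\frac{n-1}n}\leq\frac Cr\int_{\O_{4r}}w^p.
\end{align}
In particular, for any measurable set $E\subset\O_r$,
\begin{align}\label{small}
\int_Ew^p\leq C\Big(\frac{|E|}{r^n}\Big)^{1/n}\int_{\O_{4r}}w^p.
\end{align}
\end{lemma}
\noindent{\bf Proof.} Let $\cK=\sum_i|\nabla u_i|_a^2-|\nabla\rho|_a^2$. Both $D^2u$ and $\nabla\rho$ vanish a.e. in $\{\rho=0\}$. Where $\rho>0$, we have $\nabla\rho=D^2u\,\nu$, so $\cK=\sum_{i<n}|D^2u\,\tau_i|_a^2$ for any orthonormal basis $(\tau_i)$ of $\nu^\perp$. Hence
\begin{align}\label{K}
w^{p-2}\big|D^2u-u_{\nu\nu}\,\nu\otimes\nu\big|^2\leq C\cK\quad\mbox{a.e. in }\O.
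\end{align}
Take $\eta$ as in Lemma \ref{trace}, and set
$$v=N\cdot\nabla u,\qquad M=\int_{\O_{4r}}w^p,\qquad\cE=\frac M{r^2}+\frac1r\int_\O\cH\eta.$$
The functions $u_i-vN_i$ and $\rho-v$ are Lipschitz, are bounded by $C\rho$ and vanish on $\p\O$. Moreover $\nabla v=\sum_iN_i\nabla u_i+O(\rho)$. We use \eqref{lin} with $\psi=(u_i-vN_i)\eta^2$, then with $\psi=N_i(\rho-v)\eta^2$, and we sum over $i$. We also use \eqref{hardy} with $\xi=(\rho-v)\eta$. Every term which contains $c$, or a derivative of $\eta$ or $N$, is $O(\cE)$. Thus
\begin{align*}
\int_\O\Big[\sum_i|\nabla u_i|_a^2-|\nabla v|_a^2-g'(u)(\rho^2-v^2)\Big]\eta^2&=O(\cE),\\
\int_\O\Big[a\nabla v\cdot\nabla(\rho-v)-g'(u)v(\rho-v)\Big]\eta^2&=O(\cE),\\
\int_\O\Big[|\nabla(\rho-v)|_a^2-g'(u)(\rho-v)^2\Big]\eta^2&\geq-C\cE.
\end{align*}
Subtract from the first line the third one and twice the second one. The terms with $g'$ cancel, and
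\begin{align}\label{K2}
\int_\O\cK\eta^2\leq C\cE.
\end{align}

It remains to control $u_{\nu\nu}$. Put $T=w^{p/2}\cK^{1/2}+w^p$. Since ${\rm tr}(aD^2u)=\dv A=-g(u)+c\cdot A$, \eqref{K} gives
$$\theta w^{p-2}\rho\,u_{\nu\nu}=-g(u)\rho+O(T).$$
So $\cH\leq Cg(u)\rho+CT$. On the other hand, as $g\geq0$,
$$\dv(\rho A)=\rho\dv A+w^{p-2}\rho\,u_{\nu\nu}\leq-g(u)\rho+CT.$$
Multiply by $\eta$ and integrate. Using Lemma \ref{trace} if $B_{2r}$ meets $\p\O$, and then \eqref{K2},
$$\int_\O\cH\eta\leq C\int_{\p\O}W\eta+\frac{CM}r+C\int_\O T\eta\leq\frac{CM}r+C(M\cE)^{1/2}.$$
By Young's inequality, $\int_\O\cH\eta\leq CM/r$. Since $|\nabla(w^p)|\leq p\cH$, the embedding $W^{1,1}(\O)\subset L^{\frac n{n-1}}(\O)$ applied to $w^p\eta$ completes the proof of \eqref{rh}. H\"older's inequality gives \eqref{small}.\hfill$\Box$

\subsection{Proof of Theorem \ref{energy}}
Let now $M=\int_\O w^p$. By \eqref{rh}, the function $w^p$, extended by zero, satisfies a weak reverse H\"older inequality with exponent $\frac n{n-1}$ on all small balls. By the lemma of Gehring and Giaquinta-Modica \cite[Chapter V]{g}, such an inequality persists with a slightly larger exponent, depending only on $n$ and on the constant. Covering $\overline\O$ by finitely many balls, we find $q>\frac{np}{n-1}$ independent of $k$ such that
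\begin{align}\label{global}
\|w\|_q^p+\int_\O\cH+\int_{\p\O}w^p\leq CM.
\end{align}
For the boundary term we used Lemma \ref{trace} and $\e^p\leq CM$. Integrating \eqref{eq},
$$\int_\O g(u)=\int_{\p\O}|A|+\int_\O c\cdot A\leq CM^{1-\frac1p}.$$
Testing \eqref{eq} with $\min(u,h)$, $h>0$, we deduce that $\int_{\{u<h\}}W\leq ChM^{1-1/p}$. Hence, by \eqref{global} and H\"older's inequality,
\begin{align}\label{M}
M\leq ChM^{1-\frac1p}+C+C_0\,|\{u\geq h\}|^{1/n}M.
\end{align}
By \eqref{picone} and \eqref{sandwich},
$$|\{u\geq h\}|\leq|\O\cap\{\zeta<1\}|+C_\zeta\sup_{t\geq h}\frac{(1+t)^{p-1}}{f(t)}.$$
Thanks to $(H)$, we can fix first $\zeta$ and then $h$, both independent of $k$, so that the last term in \eqref{M} is at most $M/2$. Consequently
\begin{align}\label{bound}
\int_\O w^p\leq C.
\end{align}
By \eqref{global}, $(u^k)$ is bounded in $W_0^{1,q}(\O)$, so $u^*\in W_0^{1,q}(\O)$.

\smallskip
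We finally pass to the limit in the equation. As $|\nabla(\rho A)|\leq C\cH$, the fields $\rho A$ are bounded in $W^{1,1}(\O)$, hence they converge a.e. along a subsequence. The maps $y\mapsto|y|A_\e(y)$ tend to infinity with $|y|$ uniformly in $\e$, and converge locally uniformly to the homeomorphism $y\mapsto|y|^{p-1}y$. Therefore $\nabla u^k\to\nabla u^*$ a.e., and $A_{\e_k}(\nabla u^k)\to|\nabla u^*|^{p-2}\nabla u^*$ in $L^1(\O)$.

Testing \eqref{eq} with $u$ gives $\int_\O ug(u)\leq C$. With \eqref{sandwich}, this shows that the functions $g_k(u^k)$ are equi-integrable. So they converge to $\l^*f(u^*)$ in $L^1(\O)$, and $u^*$ is an energy solution.\hfill$\Box$

\section{Regularity of $u^*$ up to the boundary}
In this section $n>p$ and $s\in(0,n-p]$ is fixed. A ball $B_R$ with $R\leq R_0$ is called \emph{admissible} if it is contained in $\O$ or centered on $\p\O$. We fix such a ball and take its center as the origin. In the second case, we choose the axes so that
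$$\O_R=B_R\cap\{x_n>\gamma(x')\},\qquad\gamma(0)=0,\quad\nabla\gamma(0)=0.$$
Define
$$r_j=4^{-j}R,\qquad D_j=r_j^{-s}\int_{\O_{r_j}}w^p,\qquad\Sigma=\sum_{j\geq0}D_j.$$
The series converges since $w$ is bounded. Both theorems will follow from the estimate $\Sigma\leq CD_0$.

\begin{lemma}\label{decay}
Suppose that $\Sigma\leq CD_0$ for all admissible balls. Then there is $\alpha>0$, independent of $k$, such that
$$\int_{\O\cap B_r(x)}w^p\leq Cr^{s+\alpha},\qquad\forall\;x\in\overline\O,\ r>0.$$
\end{lemma}
\noindent{\bf Proof.} Let $\Sigma_j=\sum_{i\geq j}D_i$. The hypothesis for $B_{r_j}$ reads $\Sigma_j\leq C(\Sigma_j-\Sigma_{j+1})$, so $\Sigma_j$ decays geometrically. Thus for any admissible ball,
$$\int_{\O_r}w^p\leq C\Big(\frac rR\Big)^{s+\alpha}\int_{\O_R}w^p,\qquad\forall\;r\leq R.$$
With \eqref{bound}, this proves the claim when $d={\rm dist}(x,\p\O)$ is zero or at least $R_0$. Otherwise, let $\bar x\in\p\O$ be a nearest point. For $r\geq d$ we use $B_r(x)\subset B_{2r}(\bar x)$. For $r<d$ we use the admissible ball $B_d(x)$, and then the case $r=d$.\hfill$\Box$

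\medskip
We say that a quantity is \emph{negligible} if for every $\d>0$, its absolute value is at most $\d\Sigma+C_\d D_0$. To obtain $\Sigma\leq CD_0$, it is enough to bound $\Sigma$ by $\Sigma/2$ plus a negligible quantity. Splitting into shells, we have for any $\phi\geq0$
\begin{align}\label{shell}
\int_{\O_R}\frac{w^p}{|x|^s}\leq C\Sigma,\qquad\sum_{j\geq2}r_j^{-s}\int_{\O_{r_j}}\phi\leq C\int_{\O_{r_2}}\frac\phi{|x|^s}.
\end{align}
As $D_j\leq4^{js}D_0$, each fixed $D_j$ is negligible, and so is $\sum_j4^{-j}D_j$. By \eqref{rh},
\begin{align}\label{E1}
\cE_1:=\int_{\O_{r_1}}\big(w^p+|x|\cH\big)|x|^{1-s}\leq C\sum_{j\geq1}r_jD_{j-1},
\end{align}
hence $\cE_1$ is negligible. Moreover $\e^2w^{p-2}\leq\d w^p+C_\d\e^p$, and $\e^pR^{n-s}\leq CD_0$ because $w\geq\e$. Therefore
\begin{align}\label{E2}
\cE_2:=\int_{\O_R}\frac{\e^2w^{p-2}}{|x|^s}=\int_{\O_R}\frac{w^p-W}{|x|^s}
\end{align}
is negligible too.

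\smallskip
We now test \eqref{hardy} with the radial derivative. Set $t=\nu\cdot x/|x|\in[-1,1]$ and
$$Q_s(t)=n-p-s+pst^2-\frac{s^2}4t^2\big[1+(p-2)t^2\big].$$
For interior balls and $c\equiv0$, $\e=0$, the computation below is that of \cite{cms}.

\begin{lemma}\label{radial}
The integral $\displaystyle\int_{\O_{r_2}}\frac{w^pQ_s(t)}{|x|^s}$ is bounded from above by a negligible quantity.
\end{lemma}
\noindent{\bf Proof.} Let $X=x$ if $B_R\subset\O$, and $X=x+(x'\cdot\nabla\gamma-\gamma)e_n$ if $0\in\p\O$. Then $X$ is tangent to $\p\O$ in $B_R$, $X=x+O(|x|^2)$ and $DX=I+O(|x|)$. Fix $\zeta\in C_c^\infty(B_{r_1})$ with $0\leq\zeta\leq1$, $\zeta=1$ in $B_{r_2}$ and $|\nabla\zeta|\leq C/R$. Define
$$z=X\cdot\nabla u,\qquad\eta=|x|^{-s/2}\zeta,\qquad\psi=z\eta^2.$$
The function $z$ vanishes on $\p\O\cap B_R$, and
$$z=\rho|x|\big(t+O(|x|)\big),\qquad\nabla z=D^2u\,X+\nabla u+O(|x|\rho).$$
In particular $|\psi|\leq C\rho|x|^{1-s}$ and $|\nabla\psi|\leq C(\rho+|x||D^2u|)|x|^{-s}$. Since $s<n$, we have $z\eta\in H_0^1(\O)$ and $\psi\in W^{1,1}_0(\O)$. Take $\xi=z\eta$ in \eqref{hardy}. The terms containing $c$ are $O(\cE_1)$, so
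\begin{align}\label{r1}
-C\cE_1\leq\cB(z\eta,z\eta)=\cB(z,\psi)+\int_\O z^2|\nabla\eta|_a^2.
\end{align}
By \eqref{lin}, $\cB(u_i,X_i\psi)=O(\cE_1)$. Using $a\nabla u=\theta A$ and ${\rm tr}(aD^2u)=\dv A$,
\begin{align*}
\cB(z,\psi)&=\sum_i\cB(u_i,X_i\psi)+\sum_i\int_\O\big[u_i\,a\nabla X_i\cdot\nabla\psi-\psi\,a\nabla u_i\cdot\nabla X_i\big]\\
&=\int_\O\big[\theta A\cdot\nabla\psi-\psi\dv A\big]+O(\cE_1)\\
&=\int_\O(1+\theta)A\cdot\nabla\psi+O(\cE_1).
\end{align*}
According to \eqref{W}, the part of the last integral which contains $D^2u$ equals $\int_\O\eta^2X\cdot\nabla W$. We integrate it by parts. There is no boundary term because $X$ is tangent, so
$$\cB(z,\psi)=\int_\O\Big[(1+\theta)\big(W\eta^2+zA\cdot\nabla\eta^2\big)-W\dv(\eta^2X)\Big]+O(\cE_1).$$
Insert this in \eqref{r1}. The region $|x|>r_2$ contributes $O(D_0)$, hence
\begin{align*}
\int_{\O_{r_2}}\frac W{|x|^s}\Big\{n-s-(1+\theta)(1-st^2)-\frac{s^2}4t^2\big[1+(\theta-1)t^2\big]\Big\}\leq C\cE_1+CD_0.
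\end{align*}
Replacing $\theta$ by $p-1$ and $W$ by $w^p$ changes the left-hand side by $O(\cE_2)$, and turns the expression in braces into $Q_s(t)$.\hfill$\Box$

\subsection{Proof of Theorem \ref{main}}
It suffices to prove that $u^*$ is bounded. Indeed, by Lemma \ref{solve} the solutions $u_\l$ are then bounded in $C^{1,\beta}(\overline\O)$, and their limit is a regular solution. If $n\leq p+1$, the exponent $q$ in Theorem \ref{energy} exceeds $n$ and we are done.

\smallskip
Assume that $n>p+1$ and take $s=n-p>1$. Then
$$Q_s(t)\geq\left\{\begin{array}{ll}
s\big[p-\frac{(p-1)s}4\big]t^2&\mbox{if }p\geq2;\\[2pt]
\frac{(2-p)s^2}4\,t^4&\mbox{if }p<2\mbox{ and }s\leq4p.
\end{array}\right.$$
So \eqref{range} implies $Q_s(t)\geq t^4/C$. Since $|t|\leq\d+\d^{-3}t^4$ for any $\d>0$, Lemma \ref{radial} and \eqref{shell} show that
\begin{align}\label{E3}
\cE_3:=\int_{\O_{r_2}}\frac{w^p|t|}{|x|^s}\quad\mbox{is negligible.}
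\end{align}
We have to remove the factor $|t|$, and we distinguish the two kinds of admissible balls.

\medskip\noindent
{\sl Case 1}: $0\in\p\O$.

\smallskip
Let $\omega=x_n/|x|$, $\kappa=(s-1)/p>0$ and
\begin{align}\label{Y}
Y_0=\frac{e_n}{|x|^{s-1}}+\kappa\,\frac{x_n\,x}{|x|^{s+1}}.
\end{align}
As $n-s=p$,
$$\dv Y_0=\big[1-s+\kappa(n-s)\big]\frac\omega{|x|^s}=0.$$
At points where $\rho>0$,
$$|x|^s\,\nu\cdot DY_0\nu=\kappa\omega+(\kappa+1-s)t\nu_n-\kappa(s+1)\omega t^2\geq\kappa\omega-C|t|.$$
On $\p\O\cap B_R$ we have $N=e_n+O(|x|)$ and $\omega=O(|x|)$, so $Y_0\cdot N\geq0$ provided $R_0$ is small.

We apply \eqref{poho} to $Y=\zeta Y_0$, with $\zeta$ as in the proof of Lemma \ref{radial}. This is allowed, since cutting off $Y$ in a ball of radius $\tau$ about the origin produces an error $O(\tau^{n-s})$ for fixed $u$. The boundary integral is nonnegative by \eqref{W}. The function $G(u)$ appears only in the region $r_2<|x|<r_1$, and by Lemma \ref{trace} all the integrals over this region are $O(D_0)$. The advection term is $O(\cE_1)$. Therefore
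$$\kappa\int_{\O_{r_2}}\frac{W\omega}{|x|^s}\leq C(\cE_1+\cE_3+D_0).$$
In $\O_R$ we have $\omega\geq-C|x|$, hence $|\omega|\leq\omega+C|x|$. With \eqref{E1} and \eqref{E2}, we conclude that
$$\cE_4:=\int_{\O_{r_2}}\frac{w^p|\omega|}{|x|^s}\quad\mbox{is negligible.}$$
Let $\sigma\in(0,1)$ and $j\geq2$. The set $\O_{r_j}\cap\{|\omega|<\sigma\}$ has measure at most $C\sigma r_j^n$, so by \eqref{small},
$$D_j\leq C\sigma^{1/n}D_{j-1}+\frac1{\sigma r_j^s}\int_{\O_{r_j}}w^p|\omega|.$$
Summing over $j$ and using \eqref{shell}, we get $\Sigma\leq C\sigma^{1/n}\Sigma+C\sigma^{-1}\cE_4+CD_0$. Fixing $\sigma$ small yields $\Sigma\leq CD_0$.

\medskip\noindent
{\sl Case 2}: $B_R\subset\O$.

\smallskip
Here we use the sign of $g$, as in \cite{cfrs,cms}, but through a truncation. Let $j\geq3$, $r=r_j$ and $\Lambda>1$. Denote by $m$ the mean value of $u$ in $B_r$, and set
$$S^p=r^{-n}\int_{B_{4r}}w^p,\qquad h=\Lambda rS,\qquad E=B_r\cap\{|u-m|\geq h\}.$$
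By the Poincar\'e inequality, $|E|\leq C\Lambda^{-p}r^n$. Thus \eqref{small} gives
$$\int_Ew^p\leq C\Lambda^{-p/n}r^nS^p.$$
Let $\chi\in C_c^\infty(B_{4r})$ be radial, with $0\leq\chi\leq1$, $\chi=1$ in $B_r$ and $|\nabla\chi|\leq1/r$. Then $|A\cdot\nabla\chi|\leq w^{p-1}|t|/r$. Test \eqref{eq} with the nonnegative function $\chi\min\{2h,(m+h-u)_+\}$. Since $g\geq0$,
\begin{align*}
\int_{B_r\setminus E}W&\leq C\Lambda S\int_{B_{4r}}w^{p-1}(|t|+r)\\
&\leq\Lambda^{-p/n}r^nS^p+C_\Lambda\int_{B_{4r}}w^p(|t|+r),
\end{align*}
by Young's inequality and $|t|+r\leq2$. Recalling that $w^p\leq2W+C\e^p$, we obtain
$$D_j\leq C\Lambda^{-p/n}D_{j-1}+C_\Lambda r_{j-1}^{-s}\int_{B_{r_{j-1}}}w^p|t|+C_\Lambda r_jD_{j-1}+C\e^pr_j^{n-s}.$$
By \eqref{shell} and \eqref{E3}, the sums over $j\geq3$ of the last three terms are negligible for fixed $\Lambda$. Choosing $\Lambda$ large, we get again $\Sigma\leq CD_0$.

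\medskip
Lemma \ref{decay} now gives $\int_{\O\cap B_r(x)}|\nabla u^k|^p\leq Cr^{n-p+\alpha}$ for all $x\in\overline\O$ and $r>0$. Apply Morrey's Dirichlet growth theorem to $u^k$ extended by zero. The sequence $(u^k)$ is uniformly H\"older continuous and vanishes on $\p\O$, so its limit $u^*$ is bounded.\hfill$\Box$

\subsection{Proof of Theorem \ref{morrey}}
Notice that
$$Q_s(1)=n-1-(p-1)\Big(\frac s2-1\Big)^2.$$
This equals $n-p>0$ at $s=0$, and its positive root is $s^*$. The assumption $n\geq n_p$ means that $Q_{n-p}(1)\leq0$, that is $s^*\leq n-p$. So for $0<s<s^*$, both $Q_s(0)=n-p-s$ and $Q_s(1)$ are positive.

Since $p\geq2$, $Q_s$ is a concave function of $t^2$, hence $Q_s\geq1/C$ on $[-1,1]$. By Lemma \ref{radial} and \eqref{shell}, $\Sigma$ itself is negligible, so $\Sigma\leq CD_0$ for every admissible ball. We apply Lemma \ref{decay} for $r\leq1$ and \eqref{bound} for $r>1$, and we let $k\to\infty$.\hfill$\Box$

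\end{document}
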